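# A short proof of Cheeger's differentiation theorem with the Hausdorff dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Kangasniemi and Orponen proved that a metric measure space of finite Hausdorff dimension, in which upper gradients control pointwise Lipschitz constants, is a Lipschitz differentiability space with charts of dimension at most the Hausdorff dimension. We give a short, self-contained proof. An explicit formula collapses a compact Lebesgue null set into finitely many hyperplanes. Averaging the projections onto their normals gives a vector field orthogonal to every Lipschitz curve, and the upper gradient hypothesis is applied directly to this field. The proof uses no Alberti representations, Kakeya inequalities, singular integrals, blow-ups or fixed point theorems. It also shows that the charts push the measure forward to absolutely continuous measures.

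## 1. Introduction

### 1.1 The theorem

Let $(X,d)$ be a nonempty metric space with a $\sigma$-finite Borel measure $\mu$. For a Lipschitz function $f\colon X\to\mathbb R$ put
$$
\operatorname{Lip}(f,x)=\lim_{r\downarrow0}\ \sup_{0<d(x,y)<r}\frac{|f(y)-f(x)|}{d(x,y)},\qquad \sup\emptyset=0 .
$$
For fixed $r$ the supremum is lower semicontinuous in $x$, so $\operatorname{Lip}(f,\cdot)$ is Borel.

Let $\phi\colon X\to\mathbb R^n$ be $L$-Lipschitz, where $n\ge0$. The function $f$ is *differentiable at $x$ with respect to $\phi$* if there is a unique $w\in\mathbb R^n$ with $\operatorname{Lip}(f-w\cdot\phi,x)=0$. For a Borel set $U$, the pair $(U,\phi)$ is an *$n$-dimensional chart* if every Lipschitz $f$ is differentiable with respect to $\phi$ at $\mu$-a.e. point of $U$. The space is a *Lipschitz differentiability space* if it has a countable Borel decomposition into charts.

For each $x$, the function $w\mapsto\operatorname{Lip}(w\cdot\phi,x)$ is a seminorm bounded by $L|w|$, so it is continuous. Let
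$$
\operatorname{ind}\phi=\{x\in X:\ \operatorname{Lip}(w\cdot\phi,x)>0\text{ for all }w\in\mathbb R^n\setminus\{0\}\}.
$$
For $n=0$ this is all of $X$. For $n\geq1$ it is Borel, since it is the set where the seminorm has positive infimum over a countable dense subset of the unit sphere.

A Borel function $\rho\colon X\to[0,\infty)$ is an *upper gradient* of $f$ if
$$
|f(\gamma(1))-f(\gamma(0))|\le\int_0^1\rho(\gamma(t))\,dt
$$
for every 1-Lipschitz $\gamma\colon[0,1]\to X$.

A *fragment* is a 1-Lipschitz map $\gamma\colon D\to X$ with $D\subset[0,1]$ compact and nonempty. Any Lipschitz map $D\to\mathbb R^n$ extends to a Lipschitz map on $[0,1]$, affine on the gaps of $D$ and constant on the two end intervals. It is therefore differentiable a.e. on $D$. We call a Borel function $\rho\colon X\to[0,\infty)$ a *$\ast$-upper gradient* of $f$ if, for every fragment $\gamma$,
$$
|(f\circ\gamma)'(t)|\le\rho(\gamma(t))\qquad\text{for a.e. }t\in D .
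$$

**Theorem.** *Suppose there is $C\ge1$ such that, for every Lipschitz $f\colon X\to\mathbb R$ and every $\ast$-upper gradient $\rho$ of $f$,*
$$
\operatorname{Lip}(f,x)\le C\rho(x)\qquad\text{for $\mu$-a.e. }x\in X. \tag{H}
$$

**(a)** *For every $n\ge1$ and every Lipschitz $\phi\colon X\to\mathbb R^n$, the measure $\phi_*(\mu|_{\operatorname{ind}\phi})$ is absolutely continuous with respect to Lebesgue measure.*

**(b)** *If $\dim_{\mathrm H}X<\infty$, then $(X,d,\mu)$ is a Lipschitz differentiability space, and all the charts can be taken of dimension at most $\dim_{\mathrm H}X$.*

Every $\ast$-upper gradient is an upper gradient: take $D=[0,1]$ and integrate. So (b) contains the main theorem of Bate, Kangasniemi and Orponen [BKO, Theorem 1.4], which assumes that (H) holds for all upper gradients and that $X$ is complete and separable. It also contains their stronger Theorem 6.2, because a $\ast$-upper gradient in our sense is also one in theirs. As explained in [BKO], doubling spaces with a Poincaré inequality satisfy the hypotheses, so Cheeger's theorem [C] is a special case.

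### 1.2 Previous proofs

The arguments of Cheeger [C], Keith [K] and Kleiner–Mackay [KM] use a doubling measure. They do not bound the dimension of the charts by the Hausdorff dimension.

The proof of (b) in [BKO] has two substantial parts.

1. Following Bate [B], it constructs independent Alberti representations of $\mu$. This involves measures on a space of curve fragments, the Glicksberg–König–Seever decomposition theorem and an iterated refinement of cones.
2. It shows that a measure with $n$ independent Alberti representations has dimension at least $n$. This uses Guth's multilinear Kakeya inequality for Lipschitz graphs [Gu] and a comparison of $L^q$ dimension with Hausdorff dimension.

As noted in [BKO], the second part can be replaced by a dimension estimate of Arroyo-Rabasa [A] for measures satisfying a PDE constraint. It can also be replaced by the structure theorem of De Philippis and Rindler [DR]. That route gives absolute continuity of charts, which was conjectured by Cheeger and proved by De Philippis, Marchese and Rindler [DMR]. Arroyo-Rabasa and Aussedat [AA] recently gave a simpler approach to the structure theorem, through quasiconvexity and elliptic regularity. These replacements leave the first part in place. The fragment-wise theory of Bate, Eriksson-Bique and Soultanis [BES], which characterises differentiability spaces by conditions of type (H), is also built on Alberti representations.

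In a different direction, Gáspár recently solved Laczkovich's problem on Lipschitz maps onto cubes. His results show that a compact null set can be mapped into finitely many hyperplanes by a 1-Lipschitz map close to the identity [G2, Corollary 1.15]. His proof combines his theory of generalized strips [G1] with Brouwer's fixed point theorem and a compactness argument.

### 1.3 What is new

The contribution of this paper is the proof, which dispenses with both parts above. It has two new ingredients.

* **An explicit proof of the collapsing statement** (Lemma 1). The statement, and the use of proximal maps of polyhedral functions, are due to Gáspár. We write down a suitable polyhedral function and verify that it works by exchanging two points in an ordering. Its coefficients come from the tropical Cramer rule [RST], although no tropical geometry is needed.
* **A direct passage from collapsing to the theorem** (Lemma 2 and the proof of (a)). It treats one curve at a time and never decomposes a measure into curves.

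The deduction of (b) from (a) is the usual maximality argument from [C], [K] and [BKO]. We include it in full.

Besides basic measure theory and the a.e. differentiation of Lipschitz functions of one variable, we use one textbook fact. It follows from weak compactness and Mazur's lemma.

> **(M)** If $(h_k)$ is a bounded sequence in a Hilbert space, then there are finite convex combinations $\tilde h_k$ of $\{h_j:j\ge k\}$ that converge in norm.

## 2. Collapsing a null set

**Lemma 1.** *Let $E\subset\mathbb R^n$ be compact and Lebesgue null, and let $\varepsilon>0$. There is a 1-Lipschitz map $P\colon\mathbb R^n\to\mathbb R^n$ such that $|P(x)-x|\le\varepsilon$ for all $x$, and $P(E)$ lies in a finite union of affine hyperplanes.*

*Proof.* We may assume $E\neq\emptyset$. For $r>0$, let $\{x_1,\dots,x_N\}$ be a maximal subset of $E$ with mutual distances at least $r$. The open balls $B(x_i,r)$ cover $E$. The balls $B(x_i,r/2)$ are disjoint and lie in the $r$-neighbourhood of $E$, whose volume tends to $0$ with $r$. Hence $N=o(r^{-n})$. On the other hand, the number of points of $2r\mathbb Z^n$ in $B(0,\varepsilon)$ is asymptotic to a positive multiple of $r^{-n}$. So we can fix $r$ and a set
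$$
Y\subset B(0,\varepsilon)\quad\text{of exactly $N+1$ points, with mutual distances at least }2r .
$$

*The coefficients.* For $y\in Y$ put
$$
c_y=\max\Big\{\sum_{i=1}^N x_i\cdot y_i\ :\ (y_1,\dots,y_N)\text{ is an ordering of }Y\setminus\{y\}\Big\}.
$$
For every $y\in Y$ and every $i$, there is $y'\in Y\setminus\{y\}$ with
$$
c_{y'}\ge c_y+x_i\cdot(y-y'). \tag{1}
$$
Indeed, let $y'$ be the $i$-th entry of an ordering that attains $c_y$. Replacing this entry by $y$ gives an ordering of $Y\setminus\{y'\}$ whose sum is the right side of (1).

*The map.* Define
$$
\ell_y(z)=z\cdot y+c_y+\tfrac12|y|^2,\qquad g=\max_{y\in Y}\ell_y .
$$
The function $g$ is convex and $\varepsilon$-Lipschitz. Let $P(x)$ be the unique minimiser of the strictly convex, coercive function
$$
z\mapsto g(z)+\tfrac12|x-z|^2. \tag{2}
$$
This is Moreau's proximal map [Mo]. We recall why it has the two required metric properties. Compare $z=P(x)$ with $z+t(\zeta-z)$ in (2), use the convexity of $g$, and let $t\downarrow0$. This gives
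$$
(x-z)\cdot(\zeta-z)\le g(\zeta)-g(z)\qquad\text{for all }\zeta\in\mathbb R^n. \tag{3}
$$
Taking $\zeta=x$ yields $|x-z|\le\varepsilon$. If $\tilde z=P(\tilde x)$, add (3) with $\zeta=\tilde z$ to the same inequality with $(x,z)$ and $(\tilde x,\tilde z)$ interchanged. The result is $|z-\tilde z|^2\le(x-\tilde x)\cdot(z-\tilde z)$, so $P$ is 1-Lipschitz.

*The image of $E$.* Let $x\in E$ and $z=P(x)$. Suppose that only one $y\in Y$ satisfies $\ell_y(z)=g(z)$. Then $g=\ell_y$ near $z$, and differentiating (2) gives $z=x-y$. Choose $i$ with $|x-x_i|<r$, and take $y'$ from (1). Since $|y'-y|\ge2r$,
$$
\begin{aligned}
\ell_{y'}(z)-\ell_y(z)
&=x\cdot(y'-y)+c_{y'}-c_y+\tfrac12|y'-y|^2\\
&\ge(x-x_i)\cdot(y'-y)+\tfrac12|y'-y|^2\ >\ 0 .
\end{aligned}
$$
This contradicts $\ell_y(z)=g(z)$. So the maximum defining $g(z)$ is attained at least twice, and $z$ lies in one of the finitely many hyperplanes $\{\ell_y=\ell_{y'}\}$ with $y\ne y'$. ∎

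## 3. A vector field orthogonal to all curves

The next statement is an almost everywhere version of the tangent fields of Alberti, Csörnyei and Preiss [ACP]. Results of this kind in all dimensions were previously obtained from [DR] together with the theory of Alberti representations; see [AM] and [B]. Our proof uses the fact that 1-Lipschitz maps close to the identity nearly preserve the velocity of a given curve. Takáč [T] proves a related stability result for Alberti representations.

**Lemma 2.** *Let $\sigma$ be a finite Borel measure concentrated on a compact Lebesgue null set $E\subset\mathbb R^n$. There is a bounded Borel map $a\colon\mathbb R^n\to\mathbb R^n$, nonzero $\sigma$-a.e., such that every Lipschitz curve $u\colon[0,1]\to\mathbb R^n$ satisfies*
$$
a(u(t))\cdot u'(t)=0\qquad\text{for a.e. }t\in[0,1].
$$

*Proof.* Let $P_k$ be given by Lemma 1 with $\varepsilon=1/k$. List the corresponding hyperplanes and fix a unit normal for each. For $x\in E$, let $\nu_k(x)$ be the normal of the first hyperplane that contains $P_k(x)$. Put $\nu_k=0$ outside $E$. Each $\nu_k$ is Borel.

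*The normals are asymptotically orthogonal to each curve.* Fix a Lipschitz curve $u$ and put $u_k=P_k\circ u$. Then $|u_k'|\le|u'|$ a.e., and $u_k\to u$ uniformly. In particular $\int_Iu_k'\to\int_Iu'$ for every interval $I\subset[0,1]$. Since step functions are dense, $u_k'\to u'$ weakly in $L^2([0,1];\mathbb R^n)$. Therefore
$$
\|u'-u_k'\|_2^2\le2\|u'\|_2^2-2\langle u',u_k'\rangle\longrightarrow0 .
$$
If $H$ is a hyperplane with normal $\nu$, then $\nu\cdot u_k$ is constant on $u_k^{-1}(H)$. So $\nu\cdot u_k'=0$ at every non-isolated point of this set where $u_k'$ exists, and hence a.e. on this set. It follows that $\nu_k(u)\cdot u_k'=0$ a.e. on $[0,1]$. Consequently
$$
\|\nu_k(u)\cdot u'\|_2=\|\nu_k(u)\cdot(u'-u_k')\|_2\longrightarrow0. \tag{4}
$$

*Averaging.* To prevent cancellation, we average the matrices $M_k=\nu_k\nu_k^{\mathsf T}$. They are uniformly bounded and have trace $1$ on $E$. Apply (M) in $L^2(\sigma;\mathbb R^{n\times n})$ and pass to a subsequence. We obtain finite convex combinations $\tilde M_k$ of $\{M_j:j\ge k\}$ that converge $\sigma$-a.e. These are Borel maps defined at every point of $\mathbb R^n$, and they do not depend on any curve.

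Put $M(x)=\lim_k\tilde M_k(x)$ where the limit exists, and $M(x)=0$ elsewhere. Then $M$ is bounded and Borel, and $\operatorname{tr}M=1$ $\sigma$-a.e. For any Lipschitz curve $u$ we have $|M_j(u)u'|=|\nu_j(u)\cdot u'|$. So Fatou's lemma, the triangle inequality and (4) give
$$
\|M(u)u'\|_2\le\liminf_{k\to\infty}\|\tilde M_k(u)u'\|_2\le\lim_{k\to\infty}\ \sup_{j\ge k}\|\nu_j(u)\cdot u'\|_2=0 .
$$
Let $a(x)$ be the first nonzero row of $M(x)$, and let $a(x)=0$ if $M(x)=0$. ∎

## 4. Proof of the theorem

The hypothesis and the conclusions depend only on the null sets of $\mu$. After multiplying $\mu$ by a strictly positive integrable function, we may assume that $\mu$ is finite.

**Proof of (a).** Let $\phi\colon X\to\mathbb R^n$ be $L$-Lipschitz. Let $E\subset\mathbb R^n$ be compact and Lebesgue null, and let $\sigma$ be the restriction of $\phi_*(\mu|_{\operatorname{ind}\phi})$ to $E$. Finite Borel measures on $\mathbb R^n$ are inner regular, so it suffices to show that $\sigma=0$.

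Take $a$ from Lemma 2 and put $b=a\circ\phi$. For a fragment $\gamma\colon D\to X$, apply the lemma to a Lipschitz extension of $\phi\circ\gamma$ to $[0,1]$. This gives
$$
b(\gamma(t))\cdot(\phi\circ\gamma)'(t)=0\qquad\text{for a.e. }t\in D. \tag{5}
$$
Hence, for every $w\in\mathbb R^n$ and a.e. $t\in D$,
$$
|w\cdot(\phi\circ\gamma)'(t)|=\big|\big(w-b(\gamma(t))\big)\cdot(\phi\circ\gamma)'(t)\big|\le L\,|w-b(\gamma(t))| .
$$
In other words, $L|w-b|$ is a $\ast$-upper gradient of $w\cdot\phi$. By (H), for $\mu$-a.e. $x$,
$$
\operatorname{Lip}(w\cdot\phi,x)\le CL\,|w-b(x)|\qquad\text{for all }w\in\mathbb Q^n. \tag{6}
$$
Fix such an $x$ and let $w\to b(x)$. By continuity, the seminorm $w\mapsto\operatorname{Lip}(w\cdot\phi,x)$ vanishes at $b(x)$. If $x\in\operatorname{ind}\phi$, this forces $b(x)=0$.

Thus $a\circ\phi=0$ $\mu$-a.e. on $\operatorname{ind}\phi$, and so $a=0$ $\sigma$-a.e. But $a\ne0$ $\sigma$-a.e. by Lemma 2. Hence $\sigma=0$. ∎

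**Proof of (b).** If $n>\dim_{\mathrm H}X$, then $\mathcal H^n(X)=0$. So the image of any Lipschitz $\phi\colon X\to\mathbb R^n$ lies in a Borel set of Lebesgue measure zero. By (a),
$$
\mu(\operatorname{ind}\phi)=0\qquad\text{whenever }n>\dim_{\mathrm H}X. \tag{7}
$$

Let $A\subset X$ be Borel with $\mu(A)>0$. Consider the integers $n\ge0$ for which some Lipschitz $\phi\colon X\to\mathbb R^n$ has $\mu(A\cap\operatorname{ind}\phi)>0$. They include $0$, and by (7) they are at most $\dim_{\mathrm H}X$. Take the largest such $n$ and a corresponding $\phi$, and put $U=A\cap\operatorname{ind}\phi$.

We claim that $(U,\phi)$ is a chart. Let $f\colon X\to\mathbb R$ be Lipschitz. By maximality of $n$, almost every $x\in U$ lies outside $\operatorname{ind}(\phi,f)$. For such an $x$ there is a nonzero $(w,s)\in\mathbb R^n\times\mathbb R$ with
$$
\operatorname{Lip}(sf-w\cdot\phi,x)=0 .
$$
Since $x\in\operatorname{ind}\phi$, we have $s\ne0$, and we may rescale so that $s=1$. If also $\operatorname{Lip}(f-\tilde w\cdot\phi,x)=0$, then $\operatorname{Lip}((w-\tilde w)\cdot\phi,x)=0$, so $\tilde w=w$. Thus $f$ is differentiable at $x$, which proves the claim.

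So every Borel set of positive measure contains a chart of positive measure and of dimension at most $\dim_{\mathrm H}X$. Take a maximal family of such charts with pairwise disjoint domains. It is countable because $\mu$ is finite. By maximality, the complement of the union of the domains is a Borel null set. This set is trivially a $0$-dimensional chart, and adding it completes the decomposition of $X$. ∎

## 5. The other results of [BKO]

The proof of the theorem is complete. We note briefly that the same argument gives the other principal statements of [BKO]. As before, we may take $\mu$ finite.

**Moduli of continuity** [BKO, Remark 6.4]. In (H) one may replace $C\rho(x)$ by $\omega_x(\rho(x))$, where $\omega_x$ does not depend on $f$ or $\rho$, and $\omega_x(t)\to0$ as $t\downarrow0$. The right side of (6) becomes $\omega_x(L|w-b(x)|)$. Taking $L>0$, this still tends to $0$ as $w\to b(x)$ with $w\ne b(x)$.

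**Cone-null sets** [BKO, Theorem 6.1]. There (H) is replaced by the assumption that $\mu(S\cap\operatorname{ind}\phi)=0$ for all $S$ in a class $\mathcal S(\phi)$. A Borel set belongs to this class provided that, for each $\theta\in(0,1)$, it splits into finitely many Borel sets $S_j$, with unit vectors $w_j$, having the following property. Every fragment $\gamma$ whose velocity $v=(\phi\circ\gamma)'$ satisfies $|w_j\cdot v|\ge\theta|v|>0$ a.e. spends zero time in $S_j$.

The set $\{b\ne0\}$ from the proof of (a) is of this kind. To see this, split it so that $\big|b/|b|-w_j\big|<\theta$ on $S_j$, and use (5). So again $b=0$ a.e. on $\operatorname{ind}\phi$, and (a) and (b) follow as before.

**Independent Alberti representations** [BKO, Theorem 5.3], [DMR]. Suppose that $\mu$ has $n$ independent Alberti representations with respect to $\phi\colon X\to\mathbb R^n$. The definition provides closed cones $V_1,\dots,V_n\subset\mathbb R^n$ with two properties:

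* any vectors $v_i\in V_i\setminus\{0\}$, $1\le i\le n$, are linearly independent;
* for each $i$, a Borel set is $\mu$-null if every fragment with $(\phi\circ\gamma)'\in V_i\setminus\{0\}$ a.e. spends zero time in it.

Let $\sigma$ be the restriction of $\phi_*\mu$ to a compact Lebesgue null set. Take $a$ from Lemma 2 and put $b=a\circ\phi$. By (5), each Borel set
$$
B_i=\{x:\ b(x)\cdot v\ne0\text{ for all }v\in V_i\setminus\{0\}\}
$$
is $\mu$-null. Outside $\bigcup_iB_i$, the vector $b(x)$ is orthogonal to a basis, so it is zero. Hence $\sigma=0$, and $\phi_*\mu$ is absolutely continuous. In particular, every Borel set of positive $\mu$-measure has Hausdorff dimension at least $n$.
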